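\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{ques}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caX}{\mathcal{X}}

\begin{document}

\title[Isomorphic subgroups of finite index]{Isomorphic subgroups of finite index\\ in virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a virtually compact special group without infinite abelian normal subgroups, and let $r$ be the largest rank of a free abelian subgroup of $G$. It is shown that the indices of isomorphic subgroups of finite index of $G$ bound each other polynomially, with an exponent depending only on $r$. As a consequence, a virtually compact special group is finitely co-Hopfian if, and only if, it has no infinite abelian normal subgroup, and such a group is finite index rigid whenever $r\leq 2$. For right-angled Artin groups of dimension $r\geq 2$ the optimal exponent turns out to be $r-1$. In contrast, there are acylindrically hyperbolic groups of type~F which are isomorphic to a proper subgroup of finite index.
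\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
A group $G$ is called \emph{finitely co-Hopfian} if it is not isomorphic to a proper subgroup of finite index (cf. \cite{bghm}, \cite{vl}). It is called \emph{finite index rigid} if isomorphic subgroups of finite index have the same index (cf. \cite{laz}). For the fundamental group of a finite complex $X$ the first property excludes non-trivial self-coverings of $X$. The second implies that the degree of a finite covering $Y\to X$ depends only on $Y$.

The problem of deciding which groups have these properties has been solved in several cases.
\begin{itemize}
\item[(1)] A group with a finite non-zero $\ell^2$-Betti number is finite index rigid (cf. \cite{luck}; see also \cite{syk} for groups with infinitely many ends).
\item[(2)] For $3$-manifolds the question on covering degrees is due to W.~Thurston. The case of graph manifolds was settled by S.~Wang, Y.-Q.~Wu and F.~Yu (cf. \cite{ww}, \cite{yw}).
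\item[(3)] Non-elementary hyperbolic groups are finite index rigid by a theorem of N.~Lazarovich (cf. \cite{laz}).
\item[(4)] N.~Lazarovich, G.~Rahamim and A.~Sisto extended this result to a large class of torsion-free relatively hyperbolic groups (cf. \cite{lrs}).
\end{itemize}
The standard source of counterexamples is an infinite abelian normal subgroup, e.g., a direct factor $\Z$. For closed aspherical manifolds one expects that self-coverings have no other source. Indeed, B.~Farb and S.~Weinberger conjectured a bound for the index of the fundamental group in the isometry group of the universal covering (cf. \cite[\S1]{fw}), and iterating a non-trivial self-covering makes this index arbitrarily large.

This paper deals with the \emph{special groups} of F.~Haglund and D.~Wise (cf. \cite{hw}), by which we always mean fundamental groups of \emph{compact} special cube complexes. Many of them are not relatively hyperbolic and have no non-zero $\ell^2$-Betti number, and we are not aware of a previous general result covering these groups. We denote by $\rk(G)$ the largest rank of a free abelian subgroup of $G$.

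\begin{thmA}
Let $G$ be a virtually special group without infinite abelian normal subgroups. Put $r=\rk(G)$ and $k=\max\{1,2^{r-2}\}$. Then there exists a constant $C$ such that
\begin{equation}
\label{eq:main}
|G:H'|\leq C\cdot|G:H|^k
\end{equation}
for any two isomorphic subgroups $H$ and $H'$ of finite index in $G$.
\end{thmA}

This yields a complete solution of the first problem for virtually special groups.

\begin{corB}
For a virtually special group $G$ the following are equivalent.
\begin{itemize}
\item[(i)] $G$ has no infinite abelian normal subgroup.
\item[(ii)] Every isomorphism class contains only finitely many subgroups of finite index of $G$.
\item[(iii)] $G$ is finitely co-Hopfian.
\end{itemize}
Moreover, if $G$ is special, then every injective endomorphism $\phi$ of $G$ with image of finite index induces an automorphism of $G/Z(G)$. In particular, $\phi(G)$ is normal in $G$, and $G/\phi(G)\simeq Z(G)/\phi(Z(G))$.
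\end{corB}

Thus a closed aspherical manifold with virtually special fundamental group covers itself non-trivially only in the presence of an infinite abelian normal subgroup. This confirms the consequence of the Farb--Weinberger conjecture mentioned above for these manifolds; we do not prove the conjecture itself. For the second problem one obtains the following.

\begin{corC}
Let $G$ be a virtually special group which does not contain $\Z^3$. Then $G$ is finite index rigid if, and only if, it has no infinite abelian normal subgroup.
\end{corC}

Corollary~C applies to all special groups of cohomological dimension at most $2$, but it puts no restriction on the dimension. The exponent in Theorem~A is optimal for $r\leq 3$. We do not know the optimal exponent for $r\geq4$, except in the case of right-angled Artin groups.

\begin{thmD}
Let $G$ be a right-angled Artin group with trivial centre and $r=\rk(G)\geq 2$. Then \eqref{eq:main} holds with $k=r-1$. For every $r\geq 2$ there is such a group for which \eqref{eq:main} fails for all $k<r-1$.
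\end{thmD}

The proofs compare the two indices orbit by orbit on the set of \emph{singular subgroups} of $G$, i.e., the maximal subgroups which virtually split as a direct product. This family was introduced by E.~Fioravanti in his study of automorphisms (cf. \cite[\S4.1]{fio}). If it is malnormal, the theorems of \cite{laz} and \cite{lrs} apply. Otherwise the only part of the index which is not controlled by induction on $\rk(G)$ lies in the centres of the singular subgroups. The main observation is that one finds such a centre which embeds into the central quotient of another singular subgroup, where it is controlled (cf. \S\ref{ss:adj}). In rank $2$ the resulting count is related to the linear systems used for graph manifolds in \cite{ww}, \cite{yw} and for right-angled Artin groups defined by trees in \cite{ckz}.

We close by showing that in Corollaries~B and~C specialness cannot be replaced by acylindrical hyperbolicity (cf. Prop.~\ref{prop:ah}).

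\section{Special groups}
\label{s:special}
A subgroup $K\subseteq G$ is \emph{root-closed} if $g^j\in K$, $j\geq 1$, implies $g\in K$. A group is a \emph{virtual product} if some subgroup of finite index is a direct product of two infinite groups. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Note that $\rk$ is an invariant of commensurability and is additive on direct products.

\subsection{Right-angled Artin groups}
\label{ss:raag}
Let $A=A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$. The conjugates of the subgroups $A_\Delta$, where $\Delta$ is an induced subgraph, are called \emph{parabolic}. The following properties are well known (cf. \cite{ser}, \cite[\S3]{am}).

\begin{fact}
\label{fact:raag}
Let $A=A_\Gamma$.
\begin{itemize}
\item[(a)] $A$ is torsion-free, its abelian subgroups are finitely generated, and $\rk(A)$ is finite. Parabolic subgroups and centralizers of subsets are root-closed.
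\item[(b)] Intersections of parabolic subgroups are parabolic, and chains of parabolic subgroups have bounded length. A parabolic subgroup contained in a parabolic subgroup $P$ is parabolic in $P$.
\item[(c)] $N_A(A_\Delta)=A_\Delta\times A_{\Delta^\perp}$, where $\Delta^\perp$ consists of the vertices adjacent to all vertices of $\Delta$.
\item[(d)] If $\Gamma$ is not a join and $g\in A$ lies in no proper parabolic subgroup, then $C_A(g)$ is cyclic.
\end{itemize}
\end{fact}

By (b), every subset $X$ lies in a smallest parabolic subgroup $\Pc(X)$. By (a), a subgroup $K$ and its subgroups of finite index have the same centralizer and the same parabolic closure. We will use this without further mention.

\begin{lem}
\label{lem:irr}
Suppose that $\Gamma$ is non-empty and not a join, and let $K\subseteq A$ be a subgroup with $\Pc(K)=A$. Let $N\neq 1$ be a subgroup of $A$ normalized by $K$.
\begin{itemize}
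\item[(a)] One has $\Pc(N)=A$.
\item[(b)] Every non-trivial element of $C_A(K)$ has cyclic centralizer.
\item[(c)] $K$ is not a virtual product.
\item[(d)] If $K$ is not cyclic, then $C_A(N)=1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The normalizer of $\Pc(N)$ is parabolic and contains $K$, so it equals $A$. As $\Gamma$ is not a join, Fact~\ref{fact:raag}(c) implies that $\Pc(N)=A$.

(b) Apply (a) to the cyclic group generated by the element, and use Fact~\ref{fact:raag}(d).

(c) Suppose that $K_1\times K_2$ has finite index in $K$, with both factors infinite. By (a), applied to $K_1\times K_2$, one has $\Pc(K_2)=A$. By (b), applied to $K_2$, an element $1\neq v\in K_1$ has cyclic centralizer. This is impossible, as $C_A(v)$ contains $\langle v\rangle\times K_2$.

(d) If $C_A(N)\neq1$, then $N$ is cyclic by (a) and (b). Hence $N$ is centralized by a subgroup of index at most $2$ in $K$, and thus by $K$. Then $K$ is cyclic by (b).
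\end{proof}

\subsection{Convex-cocompact subgroups}
\label{ss:cc}
A subgroup $G\subseteq A$ is \emph{convex-cocompact} if it acts cocompactly on an invariant convex subcomplex of the universal covering of the Salvetti complex. The special groups are precisely the groups which admit such an embedding (cf. \cite{hw}). They are torsion-free and of type~F, and their class is closed under direct products and under passing to subgroups of finite index. We fix a convex-cocompact embedding for each special group $G$, and call the subgroups $G\cap P$, $P$ parabolic, \emph{$G$-parabolic}. The following is proved in \cite{fio2} and collected in \cite[\S2.1]{fio}.

\begin{fact}
\label{fact:cc}
Let $G\subseteq A$ and $K,L\subseteq G$ be convex-cocompact.
\begin{itemize}
\item[(a)] Centralizers in $G$ and $G$-parabolic subgroups are convex-cocompact. There are finitely many $G$-conjugacy classes of $G$-parabolic subgroups.
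\item[(b)] $N_G(K)$ virtually splits as the direct product of $K$ and a $G$-parabolic subgroup.
\item[(c)] $\{\,g\in G\mid gKg^{-1}\subseteq L\,\}=L\cdot F\cdot N_G(K)$ for some finite set $F\subseteq G$.
\item[(d)] If $G$ lies in a direct product $P_1\times\cdots\times P_m\subseteq A$ of parabolic subgroups, then $\prod_i(G\cap P_i)$ has finite index in $G$.
\end{itemize}
\end{fact}

\subsection{The centre and the factors}
\label{ss:factors}
Let $G$ be special. Write $\Pc(G)=P_1\times\cdots\times P_m$, where the $P_i$ are non-trivial parabolic subgroups whose defining graphs are not joins. Let $\pi_i$ denote the projection onto $P_i$. We call the normal subgroups $G_i=G\cap P_i$ the \emph{factors} of $G$. By Fact~\ref{fact:cc}, they are special, $\prod_iG_i$ has finite index in $G$, and hence $G_i$ has finite index in $\pi_i(G)$. The minimality of $\Pc(G)$ gives $\Pc(G_i)=\Pc(\pi_i(G))=P_i$.

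\begin{prop}
\label{prop:dec}
Let $G$ be a special group, and let $H\subseteq G$ be of finite index.
\begin{itemize}
\item[(a)] $Z(G)$ contains every abelian normal subgroup of $G$, and $Z(H)=Z(G)\cap H$.
\item[(b)] There is a special subgroup $D$ with trivial centre such that $Z(G)\times D$ has finite index in $G$. In particular, if $Z(G)\neq1$ and $G$ is not cyclic, then $G$ is a virtual product.
\item[(c)] $G$ is a virtual product if, and only if, $m\geq2$.
\item[(d)] Suppose that $Z(G)=1$. Then $G_i$ and $G/G_i$ are commensurable with special groups with trivial centre, and $\rk(G)=\rk(G_i)+\rk(G/G_i)$. Moreover, the groups $H\cap G_i$ are the minimal elements among the non-trivial subgroups of the form $C_H(N)$, where $N$ is normal in $H$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I$ be the set of indices $i$ for which $G_i$, or equivalently $\pi_i(G)$, is cyclic. The group $G\cap\prod_{i\in I}P_i$ is central in $G$. If $N$ is an abelian normal subgroup of $G$ and $i\notin I$, then $\pi_i(N)=1$ by Lemma~\ref{lem:irr}(d). Hence $Z(G)=G\cap\prod_{i\in I}P_i$, and this group contains $N$. Since $H$ and $G$ have the same centralizer, (a) follows.

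For $i\notin I$ the group $G_i$ has trivial centre by Lemma~\ref{lem:irr}(d). Thus (b) holds with $D=\prod_{i\notin I}G_i$. Part (c) follows from Lemma~\ref{lem:irr}(c), as all factors are infinite.

In (d) one has $I=\emptyset$, and $G/G_i$ contains $\prod_{j\neq i}G_j$ as a subgroup of finite index. This proves the first assertion. If $N$ is normal in $H$, then Lemma~\ref{lem:irr}(d) yields
\begin{equation}
C_H(N)=H\cap\textstyle{\prod_{\pi_j(N)=1}P_j}.
\end{equation}
For $N=H\cap\prod_{j\neq i}P_j$ this group equals $H\cap G_i\neq 1$, and the second assertion follows.
\end{proof}

\subsection{Singular subgroups}
\label{ss:sing}
A subgroup of a special group $G$ is \emph{singular} if it is maximal among the virtual products contained in $G$. The group $G$ acts by conjugation on the set $\caS(G)$ of its singular subgroups. The basic properties of $\caS(G)$ are due to E.~Fioravanti (cf. \cite[\S4.1]{fio}); we include a proof of those we need.

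\begin{prop}
\label{prop:sing}
Let $G$ be a special group.
\begin{itemize}
\item[(a)] Every virtual product in $G$ lies in a singular subgroup, and singular subgroups are $G$-parabolic. In particular, they are special and root-closed, and $G$ has finitely many orbits on $\caS(G)$.
\item[(b)] $N_G(S)=S$ for all $S\in\caS(G)$.
\item[(c)] If $H\subseteq G$ has finite index, then $S\mapsto S\cap H$ is a bijection $\caS(G)\to\caS(H)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $V\subseteq G$ be a virtual product, and put $P=\Pc(V)$. By Lemma~\ref{lem:irr}(c), the defining graph of $P$ is a join. The special group $G\cap P$ has parabolic closure $P$, and so it is a virtual product by Proposition~\ref{prop:dec}(c). Chains of $G$-parabolic subgroups have bounded length, because such a subgroup is determined by its parabolic closure. Together with Fact~\ref{fact:cc}(a) this yields the claim.

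(b) By Fact~\ref{fact:cc}(b), $N_G(S)$ is a virtual product containing $S$.

(c) The groups $S\cap H$ are virtual products, and every virtual product in $H$ lies in one of them. If $S\cap H\subseteq T\cap H$ for $S,T\in\caS(G)$, then $S\subseteq T$ as $T$ is root-closed. Hence $S=T$.
\end{proof}

\section{Isomorphisms between subgroups of finite index}
\label{s:iso}

\subsection{The property $(R_k)$}
\label{ss:Rk}
For $k\geq1$ we say that a group $G$ has property $(R_k)$ if there is a constant $C$ such that \eqref{eq:main} holds for all isomorphic subgroups $H$, $H'$ of finite index.

\begin{lem}
\label{lem:comm}
Let $G_1$ be commensurable with a group $G$ having property $(R_k)$, and let $G_2$ be any group. Then there is a constant $C$ such that
\begin{equation}
|G_2:H_2|\leq C\cdot|G_1:H_1|^k
\end{equation}
whenever $H_1\subseteq G_1$ and $H_2\subseteq G_2$ are isomorphic subgroups of finite index. In particular, $(R_k)$ is an invariant of commensurability.
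\end{lem}

\begin{proof}
We may assume that $G_2$ is commensurable with $G$. Fix subgroups $L_i\subseteq G_i$ of finite index and embeddings $\iota_i\colon L_i\to G$ with image of finite index. Given an isomorphism $\phi\colon H_1\to H_2$, put $K=H_1\cap L_1\cap\phi^{-1}(H_2\cap L_2)$. Then $|H_1:K|\leq|G_1:L_1|\cdot|G_2:L_2|$. Thus $|G:\iota_1(K)|$ is at most a constant multiple of $|G_1:H_1|$. On the other hand, $|G_2:H_2|\leq|G_2:L_2|\cdot|G:\iota_2(\phi(K))|$. As $\iota_1(K)\simeq\iota_2(\phi(K))$, the claim follows from $(R_k)$.
\end{proof}

\begin{lem}
\label{lem:iterate}
A group with property $(R_k)$ is finitely co-Hopfian, and a group with property $(R_1)$ is finite index rigid.
\end{lem}

\begin{proof}
If $\phi\colon G\to G$ is injective and $|G:\phi(G)|=m<\infty$, then $(R_k)$ gives $m^j=|G:\phi^j(G)|\leq C$ for all $j$. Hence $m=1$.

Let $\phi\colon H\to H'$ be an isomorphism of subgroups of finite index, and put $\delta=|G:H'|/|G:H|$. Then $|G:\phi(K)|=\delta\cdot|G:K|$ for every $K\subseteq H$ of finite index. The $j$-th iterate of $\phi$ is defined on a subgroup $H_j$ of finite index, and $|G:\phi^j(H_j)|=\delta^j\cdot|G:H_j|$. Thus $(R_1)$ implies that $\delta\leq1$, and $\delta=1$ by symmetry.
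\end{proof}

\subsection{Counting orbits}
\label{ss:count}
The decomposition of $G$ into double cosets yields the following.

\begin{fact}
\label{fact:orbit}
Let $G$ act on a set $\caX$ with $q<\infty$ orbits, and let $H\subseteq G$ be of finite index. Then
\begin{equation}
\label{eq:orbit}
\sum_{x\in H\backslash\caX}|G_x:G_x\cap H|=q\cdot|G:H|,
\end{equation}
where $G_x$ is the stabilizer of $x$, and $x$ runs over representatives of the $H$-orbits.
\end{fact}

Let $G$ and $G'$ be special groups, and let $\phi\colon H\to H'$ be an isomorphism between subgroups of finite index of $G$ and $G'$. By Proposition~\ref{prop:sing}(c), there is a unique bijection $\caS(G)\to\caS(G')$, $S\mapsto S^\phi$, such that
\begin{equation}
\label{eq:Sphi}
\phi(S\cap H)=S^\phi\cap H'.
\end{equation}
It satisfies $(hSh^{-1})^\phi=\phi(h)S^\phi\phi(h)^{-1}$ for $h\in H$, and so it maps $H$-orbits bijectively to $H'$-orbits. By Proposition~\ref{prop:dec}(a),
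\begin{equation}
\label{eq:Zphi}
\phi(Z(S)\cap H)=Z(S^\phi)\cap H'.
\end{equation}
If $Z(S)=1$, then, by Proposition~\ref{prop:dec}(d), for every factor $N$ of $S$ there is a factor $N'$ of $S^\phi$ satisfying $\phi(N\cap H)=N'\cap H'$.

For $S\in\caS(G)$ put $\bar S=S/Z(S)$ and
\begin{equation}
\label{eq:zp}
z_S=|Z(S):Z(S)\cap H|,\qquad p_S=|S:(S\cap H)Z(S)|.
\end{equation}
Thus $p_S$ is the index of the image of $S\cap H$ in $\bar S$, and
\begin{equation}
\label{eq:zp2}
z_S\,p_S=|S:S\cap H|\leq|G:H|.
\end{equation}
By $z'_S$ and $p'_S$ we denote the corresponding numbers for $S^\phi$ and $H'$. By \eqref{eq:Sphi} and \eqref{eq:Zphi}, the images of $S\cap H$ and $S^\phi\cap H'$ in the two central quotients are isomorphic. Hence, if $\bar S$ has property $(R_k)$, Lemma~\ref{lem:comm} yields
\begin{equation}
\label{eq:pp}
p'_S\leq C\cdot p_S^{\,k}.
\end{equation}
As $\caS(G)$ and $\caS(G')$ consist of finitely many conjugacy classes, the constant $C$ may be chosen independently of $S$ and $\phi$.

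\subsection{The relatively hyperbolic case}
\label{ss:known}
We will use the following three results. For part (a) see \cite[Thm.~A]{laz}, for (b) see \cite[\S1]{gen}, and for (c) see \cite[Thm.~1.5]{lrs}.

\begin{thm}
\label{thm:known}
\begin{itemize}
\item[(a)] Non-elementary hyperbolic groups are finite index rigid.
\item[(b)] A special group $G$ is hyperbolic relative to a finite, almost malnormal collection $\mathcal P$ of convex-cocompact subgroups, provided every abelian subgroup which is not virtually cyclic is conjugate into a member of $\mathcal P$. In particular, $G$ is hyperbolic if it does not contain $\Z^2$.
\item[(c)] Let $G\not\simeq\Z$ be torsion-free and hyperbolic relative to a finite collection of proper subgroups of type~F. Let $\phi\colon H\to H'$ be an isomorphism between subgroups of finite index which induces a bijection between the conjugacy classes of the induced peripheral subgroups. Then $|G:H|=|G:H'|$.
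\end{itemize}
\end{thm}

In \cite{gen} convex-cocompactness refers to the universal covering of a compact special cube complex with fundamental group $G$. For this space one may take a $G$-cocompact convex subcomplex as in \S\ref{ss:cc}. Nearest point projection onto it shows that convex-cocompact subgroups in our sense are convex-cocompact in the sense of \cite{gen}.

\section{The polynomial bound}
\label{s:bound}
In \S\ref{ss:centreless}--\S\ref{ss:rank2}, $G$ is a special group with trivial centre and $\caS=\caS(G)\neq\emptyset$. We consider an isomorphism $\phi\colon H\to H'$ between subgroups of finite index of $G$, and put $n=|G:H|$, $n'=|G:H'|$. Constants may depend on $G$, but not on $\phi$, $H$ or $H'$.

\subsection{Singular subgroups with trivial centre}
\label{ss:centreless}

\begin{prop}
\label{prop:case1}
Suppose that $\caS_0=\{\,S\in\caS\mid Z(S)=1\,\}$ is non-empty, and that $N$ and $S/N$ have property $(R_k)$ for all $S\in\caS_0$ and all factors $N$ of $S$. Then $G$ has property $(R_k)$.
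\end{prop}

\begin{proof}
The set $\caS_0$ is invariant under $G$ and under $S\mapsto S^\phi$. Let $N$ be a factor of $S\in\caS_0$, and let $N'$ be the corresponding factor of $S^\phi$. Then $\phi$ induces isomorphisms
\[
N\cap H\simeq N'\cap H',\qquad (S\cap H)N/N\simeq(S^\phi\cap H')N'/N'.
\]
The index of $S\cap H$ in $S$ is the product of the indices of the two groups on the left in $N$ and $S/N$, and similarly for $S^\phi$. Hence Lemma~\ref{lem:comm} gives $|S^\phi:S^\phi\cap H'|\leq C\,|S:S\cap H|^k$ for some constant $C$. If $q$ is the number of $G$-orbits on $\caS_0$, then \eqref{eq:orbit} and Proposition~\ref{prop:sing}(b) imply
\[
qn'=\sum_{S\in H\backslash\caS_0}|S^\phi:S^\phi\cap H'|\leq C\sum_{S\in H\backslash\caS_0}|S:S\cap H|^k\leq C\,(qn)^k.\qedhere
\]
\end{proof}

\subsection{Adjacent singular subgroups}
\label{ss:adj}
In this subsection and the next we assume that $Z(S)\neq1$ for all $S\in\caS$. Let $1\neq z\in Z(S)$. The special group $C_G(z)$ contains $S$ and has non-trivial centre, so it is a virtual product (cf. Prop.~\ref{prop:dec}(b)). Therefore,
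\begin{equation}
\label{eq:cent}
C_G(z)=S\qquad\text{for all $1\neq z\in Z(S)$.}
\end{equation}
In particular, $Z(S)\cap Z(T)=1$ for distinct $S,T\in\caS$.

We call $S$ and $T$ \emph{adjacent} if $S\neq T$ and $Z(S)$ commutes with $Z(T)$. By \eqref{eq:cent}, distinct $S$ and $T$ are adjacent if, and only if, $Z(S)\subseteq T$. Let $\caE$ denote the set of ordered adjacent pairs. By \eqref{eq:Zphi} and Fact~\ref{fact:raag}(a), $\caE$ is invariant under $(S,T)\mapsto(S^\phi,T^\phi)$.

\begin{prop}
\label{prop:case2}
If $\caE=\emptyset$, then $G$ is finite index rigid.
\end{prop}

\begin{proof}
Suppose that $1\neq g\in S\cap T$ for distinct $S,T\in\caS$. Then $C_G(g)$ contains the non-trivial groups $Z(S)$ and $Z(T)$, which intersect trivially. Hence $C_G(g)$ is not cyclic. By Proposition~\ref{prop:dec}(b), it is a virtual product, and so it lies in some $U\in\caS$. At least one of $S$ and $T$ differs from $U$ and is thus adjacent to $U$, a contradiction.

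Hence distinct singular subgroups intersect trivially. By Proposition~\ref{prop:sing}, a set $\mathcal P$ of representatives for the $G$-orbits on $\caS$ satisfies the hypothesis of Theorem~\ref{thm:known}(b). The members of $\mathcal P$ are of type~F, and they are proper subgroups as $Z(G)=1$. The induced peripheral subgroups of $H$ are the groups $S\cap H$, $S\in H\backslash\caS$. Thus \eqref{eq:Sphi} and Theorem~\ref{thm:known}(c) yield $n=n'$.
\end{proof}

From now on assume that $\caE\neq\emptyset$. By \eqref{eq:cent}, one has $Z(S)=C_G(S)$, so $Z(S)$ is convex-cocompact. Moreover, $N_G(Z(S))=N_G(S)=S$. Hence, by Fact~\ref{fact:cc}(c), for given $S,T\in\caS$ the conjugates of $S$ adjacent to $T$ fall into finitely many $T$-orbits. It follows that the number $Q$ of $G$-orbits on $\caE$ is finite.

For $e=(S,T)\in\caE$ put
\begin{equation}
A_e=\{\,g\in G\mid g^j\in Z(S)\times Z(T)\ \text{for some $j\geq1$}\,\}.
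\end{equation}
By Fact~\ref{fact:raag}(a), $A_e$ lies in the centre of $S\cap T=C_G(Z(S)\times Z(T))$. Thus $A_e$ is a finitely generated free abelian group, and $b_e=|A_e:Z(S)\times Z(T)|$ is finite. As $Q<\infty$, there is a constant $B$ such that $b_e\leq B$ for all $e\in\caE$. Put
\begin{align}
c_e&=|A_e\cap H:(Z(S)\cap H)\times(Z(T)\cap H)|,\\
y_e&=|A_e:(A_e\cap H)Z(S)|,
\end{align}
and let $b'_e$, $c'_e$, $y'_e$ be the corresponding numbers for $(S^\phi,T^\phi)$ and $H'$.

\begin{lem}
\label{lem:local}
Let $e=(S,T)\in\caE$.
\begin{itemize}
\item[(a)] $c'_e=c_e=c_{(T,S)}$.
\item[(b)] $|A_e:A_e\cap H|=b_e\,z_S\,z_T/c_e$ and $y_e=b_e\,z_T/c_e$.
\item[(c)] $y_e$ is the index in $A_e/Z(S)$ of its intersection with the image of $S\cap H$ in $\bar S$. In particular, $y_e\leq p_S$.
\item[(d)] $z'_T\leq B\,z_S\,p'_S$.
\end{itemize}
The analogues of \textup{(b)} and \textup{(c)} hold for the primed numbers.
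\end{lem}

\begin{proof}
(a) The group $A_e\cap H$ consists of the elements of $H$ having a positive power in $(Z(S)\cap H)\times(Z(T)\cap H)$. Now apply \eqref{eq:Zphi}.

(b) The index of $(Z(S)\cap H)\times(Z(T)\cap H)$ in $A_e$ equals $b_ez_Sz_T$, and it also equals $|A_e:A_e\cap H|\cdot c_e$. Moreover, $|A_e:A_e\cap H|=z_Sy_e$.

(c) As $Z(S)\subseteq A_e$, one has $A_e\cap(S\cap H)Z(S)=(A_e\cap H)Z(S)$.

(d) By (a) and (b), applied to $(T,S)$, one has $c_e=b_ez_S/y_{(T,S)}\leq Bz_S$. The primed versions of (b) and (c) give $z'_T=c_ey'_e/b'_e\leq c_e\,p'_S$.
\end{proof}

\begin{prop}
\label{prop:case3}
Suppose that $\caE\neq\emptyset$ and that $\bar S$ has property $(R_k)$ for all $S\in\caS$. Then $G$ has property $(R_{2k})$.
\end{prop}

\begin{proof}
Let $\caS_1$ be the set of singular subgroups which are adjacent to some singular subgroup. It is invariant under $G$ and under $S\mapsto S^\phi$. For $T\in\caS_1$ choose $S$ adjacent to $T$. Then Lemma~\ref{lem:local}(d), \eqref{eq:pp} and \eqref{eq:zp2} imply
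\[
z'_T\leq BC\,z_S\,p_S^{\,k}\leq BC\,n^k.
\]
Let $q$ be the number of $G$-orbits on $\caS_1$. By \eqref{eq:orbit}, one has $\sum_{T\in H\backslash\caS_1}p_T\leq qn$, and therefore
\[
qn'=\sum_{T\in H\backslash\caS_1}z'_T\,p'_T\leq BC^2\,n^k\sum_{T\in H\backslash\caS_1}p_T^{\,k}\leq BC^2q^k\,n^{2k}.\qedhere
\]
\end{proof}

\subsection{Groups of rank two}
\label{ss:rank2}
In rank $2$ the estimate for a single centre can be replaced by an estimate on average, and the exponent does not increase.

\begin{prop}
\label{prop:case4}
Suppose that $\caE\neq\emptyset$, that $\rk(G)=2$, and that $\bar S$ has property $(R_1)$ for all $S\in\caS$. Then $G$ has property $(R_1)$.
\end{prop}

\begin{proof}
Let $e=(S,T)\in\caE$. The centre of the special group $S\cap T$ contains $Z(S)\times Z(T)$, which has rank at least $2$. By Proposition~\ref{prop:dec}(b), $S\cap T$ is abelian of rank $2$. Thus $A_e=S\cap T$, and this is the stabilizer of $e$ in $G$.

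Fix $S\in\caS_1$, and let $\caN(S)$ be the set of singular subgroups adjacent to $S$. The group $\bar S$ acts on $\caN(S)$ with $q_S$ orbits, where $1\leq q_S\leq Q$, and the stabilizer of $T$ is $A_{(S,T)}/Z(S)$. Let $\mathcal R_S$ be a set of representatives for the orbits of $S\cap H$ on $\caN(S)$. By \eqref{eq:orbit} and Lemma~\ref{lem:local}(c),
\[
\sum_{T\in\mathcal R_S}y_{(S,T)}=q_S\,p_S\geq p_S,\qquad
\sum_{T\in\mathcal R_S}y'_{(S,T)}=q_{S^\phi}\,p'_S\leq Q\,p'_S.
\]
Together with \eqref{eq:pp} and Lemma~\ref{lem:local}(a),(b) this yields
\begin{equation}
\label{eq:row}
\sum_{T\in\mathcal R_S}\frac{z'_T}{c_{(S,T)}}\leq C_1\sum_{T\in\mathcal R_S}\frac{z_T}{c_{(S,T)}},\qquad C_1=QCB.
\end{equation}
For $H$-invariant functions $u,v$ on $\caS_1$ put
\begin{equation}
\langle u,v\rangle=\sum_{(S,T)\in H\backslash\caE}\frac{u_S\,v_T}{c_{(S,T)}}
=\sum_{S\in H\backslash\caS_1}u_S\sum_{T\in\mathcal R_S}\frac{v_T}{c_{(S,T)}}.
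\end{equation}
This bilinear form is symmetric by Lemma~\ref{lem:local}(a). By \eqref{eq:row}, one has $\langle u,z'\rangle\leq C_1\langle u,z\rangle$ for all $u\geq0$. Hence
\[
\langle z',z'\rangle\leq C_1\langle z',z\rangle=C_1\langle z,z'\rangle\leq C_1^2\langle z,z\rangle.
\]
Finally, \eqref{eq:orbit} for the action of $G$ on $\caE$ and Lemma~\ref{lem:local}(b) show that $\langle z,z\rangle\leq Qn$ and $Qn'\leq B\langle z',z'\rangle$. Thus $n'\leq BC_1^2\,n$.
\end{proof}

\subsection{Proof of Theorem A and its corollaries}
\label{ss:proofs}

\begin{proof}[Proof of Theorem A]
Let $G_0$ be a special normal subgroup of finite index in $G$. Then $Z(G_0)$ is a torsion-free abelian normal subgroup of $G$, and hence trivial. By Lemma~\ref{lem:comm}, we may therefore assume that $G$ is special with trivial centre. Put $k_r=\max\{1,2^{r-2}\}$. We proceed by induction on $r$.

If $r\leq1$, then $G$ is trivial or non-elementary hyperbolic, and the claim follows from Theorem~\ref{thm:known}(a),(b).

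Let $r\geq2$, so that $\caS\neq\emptyset$. Suppose first that some singular subgroup has trivial centre. For any such subgroup $S$ and any factor $N$ of $S$, the groups $N$ and $S/N$ are commensurable with special groups with trivial centre of rank at most $r-1$ (cf. Prop.~\ref{prop:dec}(c),(d)). By induction and Proposition~\ref{prop:case1}, $G$ has property $(R_{k_{r-1}})$.

Otherwise, each $\bar S$ is commensurable with a special group with trivial centre of rank at most $r-1$ (cf. Prop.~\ref{prop:dec}(b)), and thus has property $(R_{k_{r-1}})$. If $\caE=\emptyset$, the claim follows from Proposition~\ref{prop:case2}. If $\caE\neq\emptyset$, it follows from Proposition~\ref{prop:case4} for $r=2$, and from Proposition~\ref{prop:case3} for $r\geq3$, as $k_r=2k_{r-1}$ in this case.
\end{proof}

\begin{proof}[Proof of Corollary B]
A finitely generated group has only finitely many subgroups of bounded index. Thus (i)$\Rightarrow$(ii) follows from Theorem~A. The implication (ii)$\Rightarrow$(iii) follows by considering the images of the iterates of an endomorphism.

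For (iii)$\Rightarrow$(i) we use an argument of D.~Epstein and M.~Shub (cf. \cite{es}). Suppose that $G$ has an infinite abelian normal subgroup, and let $G_0$ be a special normal subgroup of finite index. By Proposition~\ref{prop:dec}(a), $Z=Z(G_0)$ is non-trivial, and it is normal in $G$. By Proposition~\ref{prop:dec}(b), the class $\varepsilon\in H^2(G/Z,Z)$ of the extension $G$ vanishes on a subgroup of some finite index $d$. Hence $d\varepsilon=0$. Therefore multiplication by $d+1$ on $Z$ extends to an endomorphism of $G$ inducing the identity on $G/Z$ (cf. \cite[Chap.~IV]{brown}). This endomorphism is injective, and its image has index $(d+1)^{\rk(Z)}>1$.

Finally, let $G$ be special, and let $\phi$ be an injective endomorphism with image of finite index. Then $\phi(Z(G))=Z(G)\cap\phi(G)$. Thus $\phi$ induces an injective endomorphism of $G/Z(G)$ with image of finite index. By Proposition~\ref{prop:dec}(b), Theorem~A and Lemmas~\ref{lem:comm} and~\ref{lem:iterate}, the group $G/Z(G)$ is finitely co-Hopfian. Hence $G=\phi(G)Z(G)$, and the remaining assertions follow.
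\end{proof}

\begin{proof}[Proof of Corollary C]
If $G$ has no infinite abelian normal subgroup, it has property $(R_1)$ by Theorem~A, and Lemma~\ref{lem:iterate} applies. Otherwise $G$ is not even finitely co-Hopfian by Corollary~B.
\end{proof}

\section{Right-angled Artin groups}
\label{s:raag}
Let $G=A_\Gamma$, embedded into itself by the identity. A singular subgroup $S$ of $G$ is parabolic. If $N=Z(S)$, or if $Z(S)=1$ and $N$ is a factor of $S$, then $S=N\times M$ for parabolic subgroups $N$ and $M$, and $Z(M)=1$. Every parabolic subgroup of $S$ is the product of its intersections with $N$ and $M$.

\subsection{Abelian parabolic subgroups}
\label{ss:abpar}

\begin{lem}
\label{lem:find}
Let $\Gamma$ be connected with $Z(A_\Gamma)=1$, and let $Z\neq1$ be an abelian parabolic subgroup of $G=A_\Gamma$. Then there exist $S\in\caS(G)$ containing $Z$ and a subgroup $N\neq1$ not containing $Z$, such that either $N=Z(S)$, or $Z(S)=1$ and $N$ is a factor of $S$.
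\end{lem}

\begin{proof}
Suppose not. A singular subgroup with trivial centre has at least two factors, and these intersect trivially. Hence every singular subgroup $S$ containing $Z$ satisfies $Z\subseteq Z(S)$.

We may assume that $Z=A_\sigma$ for a complete subgraph $\sigma$. Let $v\in\sigma$. As $\Gamma$ is connected and $v$ is not central, there is a path $v,w,u$ in $\Gamma$ with $u\neq v$ not adjacent to $v$. The group $C_G(v)$ is a virtual product containing $Z$ and $w$. It lies in a singular subgroup, so $w$ commutes with $Z$. But then $C_G(w)$ is a virtual product containing $Z$ and $u$. Hence $u$ commutes with $Z$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:abpar}
Let $G=A_\Gamma$ and $G'$ be right-angled Artin groups with trivial centre. There is a constant $C$ with the following property. If $\phi\colon H\to H'$ is an isomorphism between subgroups of finite index of $G$ and $G'$, and if $Z\subseteq G$ and $Z'\subseteq G'$ are abelian parabolic subgroups satisfying $\phi(Z\cap H)=Z'\cap H'$, then
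\begin{equation}
|Z':Z'\cap H'|\leq C\cdot|G:H|^{\rk(Z)}.
\end{equation}
\end{prop}

\begin{proof}
We argue by induction on the number of vertices of $\Gamma$ and, for fixed $G$ and $G'$, on $\rk(Z)$. Put $n=|G:H|$. The case $Z=1$ is trivial, so let $Z\neq1$.

If $\Gamma$ is disconnected, then $G$ is a free product of two infinite finitely generated groups. Its first $\ell^2$-Betti number is thus finite and positive (cf. \cite{luck}), and $G$ has property $(R_1)$. By Lemma~\ref{lem:comm}, one has $|Z':Z'\cap H'|\leq|G':H'|\leq Cn$.

Let $\Gamma$ be connected, and choose $S=N\times M$ as in Lemma~\ref{lem:find}. By \S\ref{ss:count}, there is a decomposition $S^\phi=N'\times M'$ of the same kind with $\phi(N\cap H)=N'\cap H'$. As $S^\phi$ is root-closed, it contains $Z'$. Write $Z=Z_1\times Z_2$ and $Z'=Z'_1\times Z'_2$ according to these decompositions. Then $Z_2\neq1$, and $\phi(Z_1\cap H)=Z'_1\cap H'$.

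Let $K$ and $L$ be the projections of $S\cap H$ and $Z\cap H$ to $M$, and define $K',L'\subseteq M'$ in the same way. The map $\phi$ induces an isomorphism $\bar\phi\colon K\to K'$ with $\bar\phi(L)=L'$. Since $L$ and $L'$ have finite index in the root-closed subgroups $Z_2$ and $Z'_2$, one has $\bar\phi(Z_2\cap K)=Z'_2\cap K'$. In particular,
\[
t:=|Z_2\cap K:L|=|Z'_2\cap K':L'|.
\]
The group $Z_2\cap K$ is the projection of $Z\cap(S\cap H)N$. Therefore
\[
t\leq|(S\cap H)N:S\cap H|=|N:N\cap H|.
\]
Now
\begin{equation}
\label{eq:three}
|Z':Z'\cap H'|=|Z'_1:Z'_1\cap H'|\cdot t\cdot|Z'_2:Z'_2\cap K'|.
\end{equation}
As $\rk(Z_1)<\rk(Z)$, the first factor is at most a constant multiple of $n^{\rk(Z_1)}$. The group $M$ has fewer vertices than $G$, and only finitely many pairs $(M,M')$ occur up to isomorphism. Hence the last factor is at most a constant multiple of $|M:K|^{\rk(Z_2)}$. Since $\rk(Z_2)\geq1$,
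\[
t\cdot|M:K|^{\rk(Z_2)}\leq\big(|N:N\cap H|\cdot|M:K|\big)^{\rk(Z_2)}=|S:S\cap H|^{\rk(Z_2)}\leq n^{\rk(Z_2)}.
\]
Together with \eqref{eq:three} this yields the claim.
\end{proof}

\subsection{The upper bound}
\label{ss:upper}

\begin{prop}
\label{prop:upper}
A right-angled Artin group $G$ with trivial centre and $\rk(G)=r$ has property $(R_k)$ for $k=\max\{1,r-1\}$.
\end{prop}

\begin{proof}
For $r\leq2$ this is Theorem~A. Let $r\geq3$, and argue by induction on $r$. We use the notation of \S\ref{s:bound}. The groups $N$ and $S/N$ occurring in Proposition~\ref{prop:case1} are right-angled Artin groups with trivial centre of rank less than $r$. By Propositions~\ref{prop:case1} and~\ref{prop:case2}, we may thus assume that all singular subgroups have non-trivial centre and that $\caE\neq\emptyset$.

Choose $(S_0,T_0)\in\caE$ with $j=\rk(Z(S_0))\leq\rk(Z(T_0))$. Then $1\leq j\leq r/2$, and so $r-j\geq2$. The set $\caX=\{\,S\in\caS\mid\rk(Z(S))=j\,\}$ is non-empty and invariant under $G$ and under $S\mapsto S^\phi$. For $S\in\caX$ the group $\bar S$ is a right-angled Artin group with trivial centre of rank at most $r-j$. By induction and \eqref{eq:pp}, and by Proposition~\ref{prop:abpar} and \eqref{eq:Zphi}, there is a constant $C$ such that
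\[
p'_S\leq C\,p_S^{\,r-j-1},\qquad z'_S\leq C\,n^j.
\]
If $q$ denotes the number of $G$-orbits on $\caX$, then \eqref{eq:orbit} yields
\[
qn'=\sum_{S\in H\backslash\caX}z'_S\,p'_S\leq C^2n^j\,(qn)^{r-j-1}.\qedhere
\]
\end{proof}

\section{Examples}
\label{s:ex}

\subsection{Optimality of the exponent}
\label{ss:opt}
For $r\geq2$ let $\Gamma_r$ be the graph obtained from the complete graph on $w,s_1,\ldots,s_{r-1}$ by adding vertices $u_1,\ldots,u_{r-1}$, where $u_i$ is adjacent precisely to the vertices $s_j$, $j\neq i$. No vertex of $\Gamma_r$ is adjacent to all others, and the largest complete subgraph has $r$ vertices. Thus $G=A_{\Gamma_r}$ has trivial centre and $\rk(G)=r$.

The subgroups used below are instances of the well-known doubling along the star of a vertex (cf. \cite{kk}). The following proposition completes the proof of Theorem~D. It also shows that Corollary~C does not extend to groups of rank $3$.

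\begin{prop}
\label{prop:opt}
For every $m\geq1$ the group $G=A_{\Gamma_r}$ has isomorphic subgroups of index $m$ and $m^{r-1}$.
\end{prop}

\begin{proof}
Put $V=\langle w,s_1,\ldots,s_{r-1}\rangle\simeq\Z^r$ and $V_i=\langle s_j\mid j\neq i\rangle$. The Salvetti complex of $G$ consists of the torus of $V$ and, for each $i$, the product of the torus of $V_i$ with a circle, attached along the torus of $V_i$. Let $\rho\colon G\to V$ be the retraction with $\rho(u_i)=1$, and let $L\subseteq V$ be of finite index.

In the covering corresponding to $\rho^{-1}(L)$ the torus of $V$ has connected preimage. The preimage of the torus of $V_i$ has $|V:LV_i|$ components, and to each of them its product with a circle is attached. Hence $\rho^{-1}(L)$ is the multiple HNN-extension of $L$ which has, for each $i$, exactly $|V:LV_i|$ stable letters centralizing $L\cap V_i$. Now take
\[
L=\langle w^m,s_1,\ldots,s_{r-1}\rangle,\qquad L'=\langle w,s_1^m,\ldots,s_{r-1}^m\rangle.
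\]
Then $|V:LV_i|=|V:L'V_i|=m$ for all $i$. The isomorphism $L\to L'$ given by $w^m\mapsto w$ and $s_j\mapsto s_j^m$ maps $L\cap V_i$ onto $L'\cap V_i$. Thus $\rho^{-1}(L)\simeq\rho^{-1}(L')$, and these subgroups have index $m$ and $m^{r-1}$.
\end{proof}

\subsection{Acylindrically hyperbolic groups}
\label{ss:ah}
An acylindrically hyperbolic group has no infinite abelian normal subgroup (cf. \cite{osin}). In view of \cite{laz}, \cite{lrs} and Corollary~B one might expect such a group to be finitely co-Hopfian. This is not the case.

\begin{prop}
\label{prop:ah}
For every $m\geq2$ there is an acylindrically hyperbolic group $G$ of type~F with $\rk(G)=2$ which is isomorphic to a normal subgroup of index $m$.
\end{prop}

\begin{proof}
Let $W=\langle\, a,s\mid sas^{-1}=a^m\,\rangle$ and $N=W*\langle x\rangle$. Let $\tau$ be the automorphism of $N$ which is the identity on $W$ and maps $x$ to $axa^{-1}$. Put $G=N\rtimes\langle t\rangle$, where $t$ acts by $\tau$. Since $W$ is of type~F, so are $N$ and $G$.

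Let $\psi$ be the automorphism of $N$ which fixes $x$ and acts on $W$ as conjugation by $s$. Then $\psi\tau\psi^{-1}=\tau^m$. Hence $\psi$ extends by $t\mapsto t^m$ to an isomorphism of $G$ onto $N\rtimes\langle t^m\rangle$.

The element $u=a^{-1}t$ commutes with $x$, and
\begin{equation}
G=(W\times\langle t\rangle)*_{\langle u\rangle}(\langle u\rangle\times\langle x\rangle).
\end{equation}
Both vertex groups have rank $2$ and the edge group is cyclic. A finitely generated abelian group acting on a tree fixes a vertex or preserves a line, so $\rk(G)=2$. Moreover, $sus^{-1}=a^{-m}t$, and hence $\langle u\rangle\cap s\langle u\rangle s^{-1}=1$. An amalgamated product over a proper subgroup of both factors which meets one of its conjugates in a finite group is virtually cyclic or acylindrically hyperbolic (cf. \cite[Cor.~2.2]{mo}). This yields the claim.
\end{proof}

\begin{rem}
The group in Proposition~\ref{prop:ah} contains a Baumslag--Solitar group with a distorted cyclic subgroup. In particular, it is not a CAT(0) group.
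\end{rem}

The following two questions remain open.

\begin{ques}
Does Theorem~A hold with $k=\max\{1,r-1\}$ for all virtually special groups without infinite abelian normal subgroups?
\end{ques}

\begin{ques}
Is every CAT(0) group without infinite abelian normal subgroups finitely co-Hopfian?
\end{ques}

\end{document}
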